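\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathcal E}
\newcommand{\rR}{\mathcal R}
\newcommand{\sS}{\mathcal S}
\newcommand{\oO}{\mathcal O}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}

\title{Broken ray transform for twisted geodesics on surfaces without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
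We consider integrals of functions and $1$-forms over twisted geodesics that reflect from a part of the boundary of a compact surface. We prove injectivity up to the natural gauge for every nontrapping system without conjugate points. No sign condition on the curvature, no convexity assumption and no restriction on tangential reflections is imposed. Trapped rays are also allowed if rays diverge exponentially and almost every ray through the emitter both begins and ends there. The last condition is automatic for magnetic flows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns tomography along trajectories that are bent by an external force and reflected by an inaccessible part of the boundary. The unknown is the sum of a function and a $1$-form on a surface. The data are its integrals over the trajectories that begin and end on the accessible part. We show that the data determine the unknown, up to gauge, under dynamical assumptions of the kind used for ray transforms without reflections.

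Throughout, $(M,g)$ is a compact connected oriented smooth Riemannian surface with smooth boundary, and $\lambda\in C^\infty(SM)$ is real valued. A \emph{$\lambda$-geodesic} is a unit speed solution of
\[
D_t\dot\gamma=\lambda(\gamma,\dot\gamma)\,i\dot\gamma,
\]
where $i$ is the positive rotation by a right angle. The flow is called magnetic if $\lambda$ depends only on the base point. In general it is neither reversible nor volume preserving.

Without reflections, injectivity on simple surfaces goes back to Mukhometov \cite{Mu}. See \cite{DP,AD} for general $\lambda$, and \cite{Gu} for geodesic flows with no conjugate points and a hyperbolic trapped set. The recent preprints \cite{A1,A2} treat geodesics on nontrapping surfaces with strictly convex boundary, even with conjugate points. Those statements concern $\lambda=0$ and unbroken rays.

With reflections, Eskin \cite{Es} treated planar obstacles with corners that prevent trapping. Ilmavirta and Salo \cite{IS} treated a convex obstacle in a nonpositively curved surface, and Ilmavirta and Paternain \cite{IP} extended this to tensor fields in all dimensions. The closest result to ours is due to Jathar, Kar and Railo \cite[Theorem 1.1]{JKR}. For general $\lambda$, they prove injectivity on $C^2$ functions and $1$-forms when the emitter $\E$ and the reflector $\rR$ are unions of boundary components and the following conditions hold (the notation is recalled in Section \ref{sec:prelim}):
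\begin{enumerate}[(1)]
\item $\E$ is strictly $\lambda$-convex;
\item $(\kappa_\lambda+\eta_\lambda)_e\le0$ over $\rR$;
\item the $\lambda$-curvature $K_\lambda$ is nonpositive;
\item the broken flow is nontrapping;
\item each broken ray has at most one almost tangential reflection.
\end{enumerate}
These conditions are restrictive. For instance, (3) fails for every nonzero magnetic field on a Euclidean domain. The survey \cite{JR} lists several obstacles and the removal of curvature assumptions as open problems, and it suggests studying broken index forms.

\subsection{Main results}

Let $\E\subset\partial M$ be a nonempty union of finitely many open arcs and boundary components. Put $\rR=\partial M\setminus\overline\E$, and let $P=\overline\E\setminus\E$ be the finite set of junction points.

A \emph{broken $\lambda$-ray} is a curve in $M$, defined on a compact interval, that is a $\lambda$-geodesic except at finitely many interior times. At those times it meets $\overline\rR$ transversally and is reflected specularly. It may also touch $\partial M$ tangentially; such a contact is not counted as a reflection. The ray is \emph{regular} if, apart from its endpoints, it meets $\partial M$ only at reflections in $\rR$. The \emph{broken $\lambda$-ray transform} of $f\in C(SM)$ is
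\[
If(\gamma)=\int f(\gamma(t),\dot\gamma(t))\,dt,
\]
where $\gamma$ runs over the regular rays that begin and end transversally on $\E$.

By a \emph{Jacobi field} we mean the normal component $y$ of a variation through broken rays, that is, a solution of \eqref{eq:jacobi} below. A ray has \emph{no conjugate points} if no nontrivial Jacobi field vanishes twice on it.

\begin{definition}
The system $(M,g,\lambda,\E)$ is called
\begin{enumerate}[(i)]
\item \emph{nontrapping} if the regular rays have bounded length;
\item \emph{uniformly divergent} if there are $C_0,\eps>0$ such that every Jacobi field along a regular ray with $y(t_0)=0$ satisfies
\begin{equation}\label{eq:D}
|y(s)|\le C_0e^{-\eps|t-s|}|y(t)|\quad\text{whenever $s$ lies between $t_0$ and $t$;}
\end{equation}
\item \emph{lossless} if almost every inward unit vector over $\E$ is the initial velocity, and almost every outward one the final velocity, of a regular ray with both ends on $\E$.
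\end{enumerate}
\end{definition}

Condition \eqref{eq:D} excludes conjugate points on regular rays. It is modelled on the behaviour of Anosov geodesic flows \cite{Eb}. Losslessness says that the transform is defined almost everywhere, both for the flow and for its time reversal.

\begin{theorem}\label{thm:1}
Let $(M,g,\lambda,\E)$ be nontrapping, and suppose that no broken $\lambda$-ray has conjugate points. Let $f(x,v)=f_0(x)+\alpha_x(v)$, where $f_0$ is a $C^1$ function and $\alpha$ is a $C^1$ $1$-form on $M$. Then $If=0$ if and only if $f_0=0$ and $\alpha=dh$ for some $h\in C^2(M)$ with $h|_\E=0$.
\end{theorem}

We deduce this from a theorem that allows trapping.

\begin{theorem}\label{thm:2}
The conclusion of Theorem \ref{thm:1} holds for every uniformly divergent lossless system. A uniformly divergent magnetic system is always lossless.
\end{theorem}

\begin{corollary}\label{cor}
Assume \textup{(2)} and \textup{(3)}, and let the system be lossless or magnetic. Suppose there are $T,\delta>0$ such that every regular ray of length $T$ satisfies
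\begin{equation}\label{eq:curv}
\int|K_\lambda|\,dt+\sum_{\textup{reflections}}\frac{2|(\kappa_\lambda+\eta_\lambda)_e|}{|\langle\dot\gamma,\nu\rangle|}\ge\delta .
\end{equation}
Then the conclusion of Theorem \ref{thm:1} holds. In particular, the theorem of \cite{JKR} is true without \textup{(1)} and \textup{(5)}.
\end{corollary}

Theorem \ref{thm:2} applies, for example, to any number of positively curved convex obstacles in a Euclidean disc with a weak magnetic field (Example \ref{ex:weak}). Uniform divergence cannot be replaced by the absence of conjugate points, even under (1)--(3) (Example \ref{ex:flat}). That counterexample contains a flat strip of trapped rays. We do not settle the intermediate case of nonhyperbolic trapping without such a strip, nor whether losslessness is needed for nonmagnetic flows.

The proof has three parts.
\begin{enumerate}[(i)]
\item We bound the gradient of the solution of the transport equation on rays that return to $\E$ without tangencies. The bound is independent of their lengths and reflection angles.
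\item We show that the remaining set, which may be fractal, is removable. To do so we surround points by short loops made of stable and unstable curves.
\item We conclude with an energy identity for the broken index form.
\end{enumerate}
Part (i) uses the classical Jacobi field techniques of \cite{Eb}; see \cite{EM} for general $\lambda$. Part (ii) adapts Hopf chains, the Sinai--Chernov tail bound and absolute continuity from the ergodic theory of billiards \cite{SC,LW,KS,Ch}. We prove the versions we need, since here the flow may be dissipative and tangencies may have infinite order. Part (iii) is a form of the Pestov identity of \cite{DP,IS,JKR}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the ray and of its length, and $A\asymp B$ if also $B\lesssim A$. Let $\pi:SM\to M$ be the projection, $X$ the geodesic vector field, $V$ the vertical field and $H=[V,X]=-X_\perp$. The $\lambda$-geodesic flow is generated by $F=X+\lambda V$. With $K$ the Gaussian curvature, put
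\[
m=V\lambda,\qquad k=K-H\lambda+\lambda^2,\qquad K_\lambda=k+Fm .
\]
The divergence of $F$ for the Liouville measure $d\Sigma^3$ is $m$. The structure equations $[V,H]=-X$ and $[X,H]=KV$ give
\begin{equation}\label{eq:comm}
[V,F]=H+mV,\qquad [F,H]=kV-\lambda F .
\end{equation}

Let $\nu$ be the inward unit normal and $e=-i\nu$. Let $s$ be arclength on $\partial M$ in the direction $e$, and let $\kappa=\langle\nabla_ee,\nu\rangle$. Write $v=\cos\varphi\,e+\sin\varphi\,\nu$ and $\mu=\sin\varphi$. The reflection is $\rho(s,\varphi)=(s,-\varphi)$, and it preserves $|\mu|\,ds\,d\varphi$. The even part of a function $w$ is $w_e=(w+w\circ\rho)/2$. Put
\[
\kappa_\lambda=\kappa-\lambda\cos\varphi,\qquad \eta_\lambda=\mu m,\qquad \beta=-2(\kappa_\lambda)_e/|\mu| .
\]
The coordinate fields on $\partial SM$ are
\begin{equation}\label{eq:ds}
\partial_\varphi=V,\qquad \partial_s=\cos\varphi\,F-\sin\varphi\,H+\kappa_\lambda V .
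\end{equation}

Time reversal replaces $\lambda$ by $-\lambda(x,-v)$ and preserves our hypotheses. Every statement about the future therefore has a counterpart for the past, which we use freely.

\subsection{Jacobi fields for broken rays}

By \eqref{eq:comm}, a variation of orbits has the form $aF+yH+y'V$, with $a'=\lambda y$ and $y''-my'+ky=0$. By \eqref{eq:ds}, a vector $\dot s\,\partial_s+\dot\varphi\,\partial_\varphi$ has $a=\dot s\cos\varphi$, $y=-\dot s\sin\varphi$ and $y'=\dot\varphi+\kappa_\lambda\dot s$. Hence the values before and after a reflection are related by
\[
a^+=a^-,\qquad y^+=-y^-,\qquad (y')^++(y')^-=\beta y^+ .
\]
We change the sign of $y$ at each reflection. Then $y$ is continuous and
\begin{equation}\label{eq:jacobi}
y''-my'+ky=0\ \text{ between reflections},\qquad y'(t+)-y'(t-)=\beta y(t)\ \text{ at reflections}.
\end{equation}
Put $J_t=\exp\int_0^tm$. The Wronskian of two Jacobi fields is a constant multiple of $J_t$. The index form of a ray is
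\[
Q(Y)=\int\frac{(Y')^2-kY^2}{J_t}\,dt+\sum_{\text{reflections}}\frac{\beta Y^2}{J_t}.
\]
A ray without conjugate points carries a positive Jacobi field $y$. Integration by parts then gives
\begin{equation}\label{eq:Q}
Q(Y)=\int y^2\big((Y/y)'\big)^2J_t^{-1}\,dt>0\qquad\text{for }0\ne Y\in H^1_0 .
\end{equation}

\subsection{The reflector}

Fix a smooth function $b$ on $M$ that is positive in the interior and equals $\dist(\cdot,\partial M)$ near $\partial M$. A \emph{flight} is a maximal piece of a ray without reflections.

\begin{lemma}\label{lem:refl}
If regular rays have no conjugate points, then $-C|\mu|\le\beta\le C/|\mu|$ over $\overline\rR$. Moreover, the time between two reflections of a regular ray is bounded below by a positive constant.
\end{lemma}

\begin{proof}
On vectors tangent to $\partial M$ we have $b=Fb=0$ and $F^2b=-\kappa_\lambda$. Suppose $\kappa_\lambda=\kappa_0>0$ at a vector tangent to $\rR$. A ray leaving its base point at a small angle $\mu$ to it has first two flights of length $(2+o(1))\mu/\kappa_0$. At the reflection between them, $\beta=-(2+o(1))\kappa_0/\mu$. The Jacobi field with $y(0)=0$, $y'(0)=1$ leaves this reflection with $y=(2+o(1))\mu/\kappa_0$ and $y'=-3+o(1)$. So it vanishes during the second flight, a contradiction.

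Thus $\kappa_\lambda\le0$ on vectors tangent to $\overline\rR$. By evenness, $(\kappa_\lambda)_e\le C\mu^2$, which gives the bounds on $\beta$.

A flight of small length $\ell$ from $\rR$ to $\rR$ is almost tangent to $\partial M$, so its projection to $\partial M$ stays in $\rR$. Along it we therefore have $b''\ge-C(b+|b'|)$. Let $t_1\le\ell$ be the first zero of $b'$, and let $A=\max_{[0,t_1]}b'>0$. Integrating from the maximum point to $t_1$ gives $A\le Ct_1(t_1A+A)$. Hence $\ell\gtrsim1$.
\end{proof}

\subsection{The broken flow}\label{sec:flow}

From now on regular rays have no conjugate points. The \emph{singular set} $\sS=S(\partial M)\cup\pi^{-1}P$ is a finite union of curves. It is the zero set of
\[
\dd=\min\{b+|Fb|,\ \dist(\pi(\cdot),P)\},
\]
where the second entry is omitted if $P=\emptyset$. The function $\dd$ is Lipschitz and $\rho$-invariant on $\partial SM$, and $\vol\{\dd\le w\}\lesssim w^2$.

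We follow the broken orbit $\phi_tz$ of $z\in\inte SM$ until it first meets $\pi^{-1}\E\cup\sS$. By Lemma \ref{lem:refl}, exactly one of the following occurs:
\begin{itemize}
\item $z\in\Omega^+$: the orbit exits through $\E$ transversally, at a time $\tau^+(z)$;
\item $z\in Z^+$: the orbit ends in $\sS$, at a time called its \emph{singular time};
\item $z\in\Gamma^+$: the orbit continues forever.
\end{itemize}
Let $Z_N^+$ consist of the points with singular time at most $N$. The sets $\Omega^-,Z^-,Z_N^-,\Gamma^-$ and the time $\tau^-$ refer to the past. Put
\[
\Omega=\Omega^+\cap\Omega^-,\qquad \oO=\Omega^+\cup\Omega^- .
\]
A finite orbit segment avoiding $\sS$ depends smoothly on its initial point. Hence $\Omega^\pm$ are open, $\tau^\pm$ are smooth on them, and $Z_N^\pm$ are relatively closed. The sets $Z^\pm$ are null, being covered by countably many smooth images of surfaces.

The Jacobian of $\phi_t$ at $z$ is $J_t(z)$. This gives Santal\'o's formula
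\begin{equation}\label{eq:santalo}
\int_{\Omega^-}w\,d\Sigma^3=\int_{\pi^{-1}\E\cap\{\mu>0\}}\int_0^{\tau(z)}w(\phi_tz)J_t(z)\,dt\ \mu\,ds\,d\varphi,
\end{equation}
where $\tau(z)\in(0,\infty]$ is the lifetime of the orbit. By this formula and its reversal, the system is lossless if and only if $\Omega^+$ and $\Omega^-$ agree up to a null set. This holds in the nontrapping case, where $\Gamma^\pm=\emptyset$. It also holds if $m=0$, since $w=1$ then shows that $\tau<\infty$ almost everywhere. This proves the last assertion of Theorem \ref{thm:2}.

\section{Transport equation along broken $\lambda$-rays}

In this section the system is uniformly divergent and lossless.

\subsection{Estimates for Jacobi fields}

\begin{lemma}\label{lem:jac}
Let $y$ be a nontrivial Jacobi field along a regular ray, with $y(T)=0$.
\begin{enumerate}[(i)]
\item There is a uniform $a_0>0$ such that, if a nontrivial Jacobi field $y_-$ vanishes at $t_-<T$, then $y_-'/y_--y'/y\ge a_0$ on $(t_-,T)$.
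\item If $0<h\le\min(1,T-t)$ and there is no reflection in $(t,t+h)$, then $|y'(t+)|\lesssim|y(t)|/h$.
\item Let $c>0$ be small, so that reflections are more than $10c$ apart. Suppose the ray is defined on $[0,T]$, its first flight is longer than $10c$, and $a(T)=0$. Then $n=|a|+|y|+|y'|$ satisfies, with constants depending on $c$,
\begin{align}
n(t\pm)&\lesssim|y(t')|\qquad\text{for }0\le t'\le\max(t-2c,0),\label{eq:n1}\\
n(t\pm)&\lesssim|y(0)|\min(1,J_t)\,e^{-\eps t}.\label{eq:n2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Shift the time under consideration to $0$, and normalize $y(0)=y_-(0)=1$. Let $\Delta=y_-'(0)-y'(0)$. Then $(y/y_-)'=-\Delta J_t/y_-^2$. By \eqref{eq:D}, $y_-\ge1/C_0$ and $y/y_-\le C_0^2e^{-2\eps t}$ on $[0,T]$. Thus $y/y_-$ falls from $1$ to $1/2$ within a bounded time, which forces $\Delta\gtrsim1$.

(ii) By \eqref{eq:D}, $|y|\lesssim|y(t)|$ on $[t,t+h]$. Apply the mean value theorem and Gr\"onwall's inequality to \eqref{eq:jacobi}.

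(iii) Assume $y>0$ on $[0,T)$. We have $|a(t)|\lesssim\int_t^Ty\lesssim y(t)$. On a flight of length at least $c$, the argument for (ii), applied to a subinterval of length $c$ containing $t$, gives \eqref{eq:n1}.

Only the last flight $[t_1,T]$ can be shorter. In that case $y'$ is negative on it, within a factor $2$ of $y'(T)$, and $y\le2c|y'(T)|$. Since $\beta\ge-C$,
\[
y'(t_1-)\le y'(t_1+)+Cy(t_1)\le-|y'(T)|/4 .
\]
So $n\lesssim n(t_1-)$ on this flight, and \eqref{eq:n1} follows from the previous case.

Finally, let $y_0$ be the Jacobi field with $y_0(0)=0$, $y_0'(0)=1$. Its Wronskian with $y$ is $J_ty(0)$, so (i) gives $y_0y\lesssim J_ty(0)$. By \eqref{eq:D}, $y_0(t)\gtrsim e^{\eps t}$ for $t\ge c$, and $y(t)\lesssim e^{-\eps t}y(0)$. Together with \eqref{eq:n1}, this proves \eqref{eq:n2}.
\end{proof}

\subsection{The transport equation}

Let $f=f_0+\alpha$ be $C^1$, with $If=0$. Define
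\[
u=\int_0^{\tau^+}f\circ\phi_t\,dt\ \text{ on }\Omega^+,\qquad u=-\int_{-\tau^-}^0f\circ\phi_t\,dt\ \text{ on }\Omega^- .
\]
The two formulas agree on $\Omega$. Thus $u\in C^1(\oO)$ and $Fu=-f$. Along the orbits in $\oO$, the function $u$ is $C^1$ up to the boundary, $u\circ\rho=u$ near the reflections, and $u=0$ on $\partial SM$ near the endpoints in $\E$. Put
\begin{equation}\label{eq:G}
\psi=Vu,\qquad q=F\psi+m\psi,\qquad G=Hf_0-\lambda f_0-d\alpha(v,iv).
\end{equation}

\begin{lemma}\label{lem:psi}
Along an orbit in $\Omega$, change the signs of $\psi,q,G$ at each reflection. Then $\psi$ is continuous and vanishes at both ends. Moreover, $q'+k\psi=G$ between reflections, and $q$ jumps by $\beta\psi$ at a reflection. On $\Omega$ we have
\begin{equation}\label{eq:grad}
|Vu|\lesssim1,\qquad |du|\lesssim1/b .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $u\circ\phi_t=u-\int_0^tf\circ\phi_s\,ds$ and use \eqref{eq:comm}. This gives
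\[
q=-Vf-Hu,\qquad F(Hu)=-Hf+k\psi+\lambda f .
\]
Hence $Fq+k\psi=Hf-FVf-\lambda f$. This equals $G$, because $Hf=Hf_0+(\nabla_{iv}\alpha)(v)$ and $FVf=(\nabla_v\alpha)(iv)-\lambda\alpha(v)$.

At a reflection, before the sign change, $\psi^+=-\psi^-$ and $(\partial_su)^+=(\partial_su)^-$. By \eqref{eq:ds}, the latter reads
\[
|\mu|\big((Hu)^++(Hu)^-\big)=-\cos\varphi\,(f^+-f^-)+2(\kappa_\lambda)_e\psi^+ .
\]
Now $f^+-f^-=2|\mu|\alpha(\nu)$ and $(Vf)^++(Vf)^-=2\alpha(\nu)\cos\varphi$. So $q^++q^-=\beta\psi^+$, which is the stated jump.

It follows that, for every Jacobi field $y$, the function $yq-y'\psi$ is continuous and has derivative $yG$. Let $y_\pm$ vanish at $\pm\tau^\pm$, with $y_\pm(0)=1$. At time $0$ we obtain
\[
q-y_+'\psi=-\int_0^{\tau^+}y_+G\,dt,\qquad q-y_-'\psi=\int_{-\tau^-}^0y_-G\,dt .
\]
Both integrals are bounded, by \eqref{eq:D}. Lemma \ref{lem:jac}(i) now bounds $\psi$, and Lemma \ref{lem:jac}(ii) gives $|q|\lesssim1/b$. Since $Fu=-f$ and $Hu=-Vf-q$, this proves \eqref{eq:grad}.
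\end{proof}

\subsection{Stable and unstable curves}\label{sec:curves}

Let $\Pi\subset\inte SM$ be a small open disc transversal to $F$, identified by a chart with a round planar disc. Choose $c$ so small that orbits from $\Pi$ neither meet $\partial M$ nor return to $\Pi$ for $0<|t|\le20c$. Constants may now depend on $\Pi$. The \emph{slope} of a vector $aF+yH+y'V$ tangent to $\Pi$ is $y'/y$.

Let $z\in\Pi$ and $T\ge20c$. Suppose that the orbit of $z$ avoids $\sS$ on $[0,T]$, and that either $T=\tau^+(z)$ or $\phi_Tz$ is an interior point. Rotate $\phi_Tz$ in its fibre and flow back to $\Pi$. This produces a curve $\zeta(s)$ with $\zeta(0)=z$, and times $T(s)$ such that $\pi(\phi_{T(s)}\zeta(s))$ is constant. Its tangent generates a Jacobi field vanishing at $T(s)$, so the curve is immersed and has bounded slope. Parametrize it by arclength, and continue it as long as it stays in $\Pi$ and its orbits avoid $\sS$ on $[0,T(s)]$. We call it the \emph{stable curve of $(z,T)$}. \emph{Unstable curves} are defined by time reversal.

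We only use arcs issuing from $z$ of length at most a small constant $\ell_0$.

\begin{lemma}\label{lem:arc}
On such an arc of length $\ell$ we have $|T'(s)|\lesssim1$. If $t(s)=T(s)-T(0)+t$ with $1/2\le t\le T(0)$, then
\[
J_{t(s)}(\zeta(s))\asymp J_t(z),\qquad|\dd(\phi_{t(s)}\zeta(s))-\dd(\phi_tz)|\lesssim\ell J_t(z)e^{-\eps t}.
\]
\end{lemma}

\begin{proof}
Measure time from the end of the orbits. The variation in $s$ then has $a=y=0$ at the end, and it equals $\zeta'+T'F$ on $\Pi$. Thus $|y(0)|\asymp1$, and \eqref{eq:n2} gives $|T'|\lesssim1$.

A reflection at time $t_j$ with $|\mu|=\mu_j$ moves with speed $\lesssim n(t_j)/\mu_j$, while $m$ jumps there by $O(\mu_j)$. Hence
\[
\Big|\frac d{ds}\log J_{t(s)}(\zeta(s))\Big|\lesssim1+\int n\,dt+\sum_jn(t_j)\lesssim1 .
\]
The point $\phi_{t(s)}\zeta(s)$ moves with speed $\lesssim n(t(s))$, apart from jumps by $\rho$, which do not change $\dd$. Now apply \eqref{eq:n2}.
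\end{proof}

If a stable curve ends after length at most $\ell_0$ at a point $z_*\in\Pi$, then
\begin{equation}\label{eq:end}
z_*\in Z^+,\text{ with singular time at most }\lim T(s).
\end{equation}
Otherwise smooth dependence on the initial point would let us continue the curve. To control late singular times we introduce, for $N\ge1$ and $r>0$,
\[
B_N^+(r)=\{z\in\Pi:\ \dd(\phi_tz)\le rJ_t(z)e^{-\eps t}\text{ for some }t\ge N\}.
\]
The weight $J_t$ compensates for the lack of an invariant volume. Define $B_N^-(r)$ by time reversal, and let $B_N=B_N^+\cup B_N^-$.

\begin{lemma}\label{lem:tail}
\begin{enumerate}[(i)]
\item We have $\area B_N(r)\le\delta_Nr$, where $\delta_N\to0$ as $N\to\infty$.
\item There is $C_1$ with the following property. Let $z\notin B_N^+(C_1\ell)$, where $\ell\le\ell_0$. Let $z_*\in Z^+$ be a limit of points $\zeta_i(s_i)$, $|s_i|\le\ell$, on stable curves issuing from $z$. If its singular time $t_*$ is at most $\liminf T_i(s_i)$, then $t_*\le N+1$.
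\end{enumerate}
\end{lemma}

\begin{proof}
(i) For integers $l,j$, let $B_{l,j}$ be the part of $B_N^+(r)$ for which the defining inequality holds with $t\in[l,l+1)$ and $J_t\in[2^j,2^{j+1})$. Only $|j|\lesssim l$ can occur. Put $w=r2^je^{-\eps l}$.

Since $\dd$ is Lipschitz along orbits, the orbit of a point of $B_{l,j}$ stays in $\{\dd\le Cw\}$ during $[t-\min(w,1),t]$. There the map $(z,t)\mapsto\phi_tz$ has Jacobian $\asymp2^j$. It has bounded multiplicity on $\Pi\times[l-1,l+1]$. Therefore
\[
2^j\min(w,1)\area B_{l,j}\lesssim\vol\{\dd\le Cw\}\lesssim\min(w,1)^2 .
\]
So $\area B_{l,j}\lesssim re^{-\eps l}$. Sum over $j$ and over $l>N-1$.

(ii) Suppose $t_*>N+1$. For $t$ just below $t_*$ and $i$ large, $\dd(\phi_t\zeta_i(s_i))$ is as small as we please. Lemma \ref{lem:arc} then gives $z\in B_N^+(C_1\ell)$ for a suitable $C_1$.
\end{proof}

The next lemma deals with early singular times. Length means one-dimensional Hausdorff measure.

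\begin{lemma}\label{lem:early}
There is a set $\mathcal N_0\subset\Pi$ of zero length that contains $Z^+\cap Z^-\cap\Pi$ and has the following property. Let $p\in Z^+\cap\Pi\setminus\mathcal N_0$ have singular time $t_0$. For every $N$, near $p$ the set $Z_N^+\cap\Pi$ lies on a smooth curve through $p$, whose slope at $p$ is that of a Jacobi field vanishing at $t_0$. The same holds with time reversed.
\end{lemma}

\begin{proof}
Parametrize the curves forming $\sS$ by $\omega(\sigma)$. By \eqref{eq:ds}, $\omega'$ is $\pm F+\kappa_\lambda V$ on $S(\partial M)$ and $V$ on $\pi^{-1}P$. Flowing $\omega(\sigma)$ back to $\Pi$, we cover $Z^+\cap\Pi$ by countably many smooth curves $p(\sigma)$. The Jacobi field generated by $p'(\sigma)$ vanishes at the singular time.

Call a point of $\sS$ \emph{degenerate} if it is tangent to $\partial M$ and either lies over $P$ or has $\kappa_\lambda=0$. The points of $\Pi$ whose orbits end at degenerate points form a countable set together with critical values of the curves $p(\sigma)$. So they have zero length. At the other points $p'(\sigma)\ne0$. The same holds for $Z^-$. By Lemma \ref{lem:jac}(i), the two families of curves are transversal at the remaining points of $Z^+\cap Z^-$. Thus $Z^+\cap Z^-$ has zero length in $\Pi$, and likewise in every other section.

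Continue an orbit past a nondegenerate point $\omega(\sigma)$, as a $\lambda$-geodesic if it is tangent and by reflection otherwise. A short time later, the continuations for nearby $\sigma$ cross another section along an immersed curve contained in $Z^-$. By the previous paragraph, they lie in $Z^+$ only for a null set of $\sigma$. Put the corresponding points $p(\sigma)$ into $\mathcal N_0$, along with the two sets of zero length above, and do the same with time reversed.

Now let $p\in Z^+\setminus\mathcal N_0$. Around time $t_0$, either $b$ is strictly convex along the orbits starting near $p$, or these orbits hit $\partial M$ transversally near a junction point. In both cases, those that meet $\sS$ around time $t_0$ start on the single curve $p(\sigma)$. The others exit, or they emerge close to the continuation of the orbit of $p$, after at most one reflection. That continuation never meets $\sS$. So these orbits avoid $\sS$ up to time $N$ if they start close enough to $p$.
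\end{proof}

For trapped points we use the following form of absolute continuity. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:ac}
For almost every $z\in\Gamma^+\cap\Pi$ there are times $T_i\to\infty$ with the following property. Suppose that, along a subsequence, arcs of the stable curves of $(z,T_i)$, issuing from $z$ and of length at most $\ell_0$, converge uniformly to an arc $\mathcal W\subset\Gamma^+\cap\Pi$. Then $\mathcal W\cap\Omega^-=\emptyset$.
\end{lemma}

\subsection{Regularity of solutions}

Let $\mathbb D(p,r)$ denote the disc in $\Pi$ with centre $p$ and radius $r$.

\begin{lemma}\label{lem:loop}
There are a set $\mathcal N\subset\Pi$ of zero length and a constant $C$ with the following property. For each $p\in\Pi\setminus\mathcal N$ there are arbitrarily small $r$ and Jordan curves $\Lambda$ such that
\begin{enumerate}[(i)]
\item $\Lambda$ has length at most $Cr$, encloses $\mathbb D(p,r/C)$ and lies in $\mathbb D(p,Cr)$;
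\item either $\Lambda\subset\oO$ or $\Lambda\cap\oO=\emptyset$.
\end{enumerate}
If $p$ is a density point of $\Gamma^+\cap\Pi$, we can arrange that $\Lambda\cap\oO=\emptyset$.
\end{lemma}

\begin{proof}
\emph{Coordinates.} Let $p\notin\mathcal N_0$. By symmetry we may assume $p\notin Z^-$. If $p\in\Omega^-$, let $\varrho(z)$ be the slope at $z$ of a Jacobi field vanishing at $-\tau^-(z)$. If $p\in\Gamma^-$, use instead a field vanishing at $-T_0$, where $T_0$ is large and $-T_0$ is not a reflection time of $p$. In both cases $\varrho$ is continuous near $p$, and it is bounded uniformly in $p$.

Suppose $y_1(-T_0)=0$, $y_2$ vanishes at an earlier time, and $y_1(0)=y_2(0)=1$. Then $y_2-y_1=(y_2'(0)-y_1'(0))y_0$, where $y_0(0)=0$ and $y_0'(0)=1$. Evaluating at $-T_0$ and using \eqref{eq:D} gives $|y_2'(0)-y_1'(0)|\lesssim e^{-2\eps T_0}$. So we may assume that all unstable curves used below have slopes within $a_0/1000$ of $\varrho(p)$ near $p$. By Lemma \ref{lem:jac}, stable curves near $p$ have slopes in $[-C,\varrho(p)-a_0/2]$.

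Choose affine coordinates centred at $p$ with $d\xi_1=\varrho(p)y-y'$ and $d\xi_2=a_0y/40$ at $p$. They are bi-Lipschitz to the original chart, uniformly in $p$. Near $p$, stable curves satisfy $|d\xi_2|\le|d\xi_1|/10$, and unstable curves satisfy $|d\xi_1|\le|d\xi_2|/10$. By Lemma \ref{lem:early}, for each $N$ there is a neighbourhood of $p$ in which
\begin{equation}\label{eq:cones}
Z_{N+1}^+\subset\{|\xi_2|\le|\xi_1|/10\},\qquad Z_{N+1}^-=\emptyset .
\end{equation}

\emph{Choice of scale.} Consider the four coordinate discs of radius $r/10$ centred at $(0,\pm r)$ and $(\pm r,0)$. Choose constants $c_2,C_2>0$, independent of $p$, such that these discs lie in $\mathbb D(p,C_2r)$ and have area at least $2c_2r^2$. Take $C_2$ so large that $C_2r/C_1$ exceeds the length of any graph of slope at most $1/10$ over an interval of length $4r$ in these coordinates. Let $\mathcal N_N$ be the set of $p$ for which
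\[
\area\big(B_N(C_2r)\cap\mathbb D(p,C_2r)\big)\ge c_2r^2\quad\text{for all sufficiently small }r .
\]
Consider the points for which this holds for all $r<r_0$. By Lemma \ref{lem:tail}(i), for each $r<r_0$ they are covered by $O(\delta_N/r)$ discs of radius $2C_2r$. Letting $r\to0$ and then $r_0\to0$, we see that $\mathcal N_N$ has length $O(\delta_N)$. Thus $\mathcal N=\mathcal N_0\cup\bigcap_N\mathcal N_N$ has zero length.

If $p\notin\mathcal N$, there are $N$ and arbitrarily small $r$ such that at least half of each of the four discs lies outside $B_N(C_2r)$. Pick a point in each of these parts, avoiding $Z^\pm$ and the null sets in Lemma \ref{lem:ac} and its reversal.

\emph{The sides.} Let $z$ be the point chosen near $(0,r)$ or $(0,-r)$. Take its stable curve with $T=\tau^+(z)$ if $z\in\Omega^+$, and with $T=T_i$ if $z\in\Gamma^+$. While $|\xi_1|\le2r$, this curve is a graph with $0.69r\le|\xi_2|\le1.31r$, so it misses the cone in \eqref{eq:cones}. By \eqref{eq:end} and Lemma \ref{lem:tail}(ii), it cannot end there. Hence it extends over the whole interval $|\xi_1|\le2r$.

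If $z\in\Omega^+$, this graph lies in $\Omega^+$. If $z\in\Gamma^+$, pass to a uniform limit $\mathcal W$ of the graphs. The lifetimes on the graphs tend to infinity, so $\mathcal W$ misses $\Omega^+$. It misses $Z^+$ by \eqref{eq:cones} and Lemma \ref{lem:tail}(ii). By Lemma \ref{lem:ac}, applied to each half of $\mathcal W$, it also misses $\Omega^-$. So $\mathcal W\cap\oO=\emptyset$.

The other two points give graphs over $|\xi_2|\le2r$ in the same way. The four graphs bound a quadrilateral whose boundary $\Lambda$ satisfies (i). Each side is contained in $\oO$ or disjoint from it, and adjacent sides meet. This gives (ii). At a density point of $\Gamma^+$ we can choose $z\in\Gamma^+$, which proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:reg}
The set $\Omega$ has full measure in $SM$. If $If=0$, then $u$ extends to a locally Lipschitz function on $\inte SM$, and $u\in L^1(SM)$.
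\end{proposition}

\begin{proof}
Since $\mathcal N$ has zero length, almost every translate of a given segment in $\Pi$ avoids it. Let $[z,z']$ be a segment avoiding $\mathcal N$, and let $\delta>0$. For each of its points $p$, choose a loop from Lemma \ref{lem:loop} with $r=r_p<\delta$. The discs $\mathbb D(p,r_p/C)$ cut intervals on the line. Select finitely many that cover the segment with multiplicity at most two, so that $\sum r_p\lesssim|z-z'|+\delta$. Discard loops whose interior lies inside that of another, until none is left.

Two Jordan domains with disjoint boundaries are nested or disjoint. Since the remaining domains cover the segment, the union $\mathcal L$ of their boundaries is connected. Its total length is $\lesssim|z-z'|+\delta$, and it passes within $C\delta$ of $z$ and of $z'$. By Lemma \ref{lem:loop}(ii), if $z\in\Omega$ and $\delta$ is small, then $\mathcal L\subset\oO$.

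Suppose that $\Pi$ meets $\Omega$ and that $\Gamma^+\cap\Pi$ has positive area. Around a density point of $\Gamma^+$ outside $\mathcal N$, take a small loop $\Lambda$ disjoint from $\oO$. Choose $z\in\Omega$ outside $\Lambda$ and $z'$ inside it, with $[z,z']$ avoiding $\mathcal N$. For small $\delta$, the connected set $\mathcal L\subset\oO$ must meet $\Lambda$, which is impossible.

Up to null sets, the complement of $\Omega$ is $\Gamma^+$. We have therefore shown that $\Omega$ has full measure near every interior point of its closure. Also $\Omega\ne\emptyset$, by losslessness. As $\inte SM$ is connected, $\Omega$ has full measure.

In particular $\Omega$ is dense, so \eqref{eq:grad} holds on $\oO$. For $z,z'\in\Omega\cap\Pi$ with $[z,z']$ avoiding $\mathcal N$, the oscillation of $u$ on $\mathcal L$ is at most a constant times its length. Letting $\delta\to0$ gives $|u(z)-u(z')|\lesssim|z-z'|$. Small translations extend this to all $z,z'\in\Omega\cap\Pi$. Since $Fu=-f$, the function $u$ extends to a Lipschitz function on a flow box around $\Pi$. Finally, \eqref{eq:grad} gives $|u|\lesssim1+|\log b|$, which is integrable.
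\end{proof}

\section{Uniqueness for functions and $1$-forms}

\subsection{Proof of Theorem \ref{thm:2}}

If $f=dh$ with $h|_\E=0$, then clearly $If=0$. Conversely, let $If=0$. We compute the integral of $G\,Vu$, with $G$ as in \eqref{eq:G}, in two ways. It converges absolutely by \eqref{eq:grad}.

First, $VG=-Xf_0-mf_0=-(F+m)f_0$. By Proposition \ref{prop:reg}, we may integrate by parts on the fibres. We then use \eqref{eq:santalo} and integrate by parts along the rays. No boundary terms arise, since $uf_0J_t$ is continuous at reflections and vanishes at both ends. Thus
\[
\int_{SM}G\,Vu\,d\Sigma^3=\int_{SM}u\,(F+m)f_0\,d\Sigma^3=\int_{SM}ff_0\,d\Sigma^3=2\pi\|f_0\|_{L^2(M)}^2 .
\]

Second, along an orbit in $\Omega$ put $Y=J_t\psi$, with the sign changes of Lemma \ref{lem:psi}. Then $Y\in H_0^1$ and $Y'=J_tq$. That lemma gives
\[
\int G\psi J_t\,dt=\int(q'+k\psi)Y\,dt=-Q(Y).
\]
Using \eqref{eq:santalo} again, we arrive at
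\[
2\pi\|f_0\|^2_{L^2(M)}+\int_{\pi^{-1}\E\cap\{\mu>0\}}Q(Y)\,\mu\,ds\,d\varphi=0 .
\]

By \eqref{eq:Q}, $f_0=0$ and $Vu=0$ almost everywhere. Hence $u=-h\circ\pi$ with $h$ locally Lipschitz, and $Fu=-f$ gives $dh=\alpha$. Since $\alpha$ is $C^1$, we have $h\in C^2(M)$. Along a ray exiting transversally at a point of $\E$, the function $u$ tends to zero. So $h|_\E=0$.\qed

\subsection{Proof of Theorem \ref{thm:1}}

The system is lossless by Section \ref{sec:flow}, so it suffices to prove \eqref{eq:D}. Lengths are bounded, so the exponential factor is immaterial. By symmetry we may assume $t_0<s<t$.

If the estimate fails, there are regular rays $\gamma_i$ on $[0,T_i]$ and Jacobi fields $y_i\ge0$ with
\[
y_i(0)=0,\qquad\max y_i=1,\qquad y_i(T_i)\to0 .
\]
Shorten $\gamma_i$ so that it ends at a minimum of $y_i$ to the right of its maximum. Then $y_i'(T_i-)\le0$, and integration by parts gives $Q_{\gamma_i}(y_i)\le0$. By Lemma \ref{lem:refl}, the number of reflections is bounded and $\beta\ge-C$. Hence the $y_i$ are bounded in $H^1$. Extend them by constants. Along a subsequence, $T_i\to T>0$ and $y_i\to y$ uniformly and weakly in $H^1$, where $y\in H_0^1(0,T)$ and $\max y=1$.

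We may also assume that the reflection times converge, necessarily to distinct limits, and that each flight converges. The limit $\gamma$ is a broken $\lambda$-ray. Indeed, at an interior limit time there are two possibilities. Either the limiting reflection is transversal, and then $\beta$ converges. Or the angle tends to zero; then $\gamma$ is a $\lambda$-geodesic across that time, and $\liminf\beta\ge0$ by Lemma \ref{lem:refl}. A reflection tending to an endpoint contributes a term with nonnegative lower limit, since $y$ vanishes there and $\beta\ge-C$.

Therefore $Q_\gamma(y)\le\liminf Q_{\gamma_i}(y_i)\le0$. This contradicts \eqref{eq:Q}.\qed

\subsection{Proof of Corollary \ref{cor}}

Let $y(0)=0$ and $y'(0)=1$, and put $w=y'-my$. By \eqref{eq:jacobi},
\[
(y/J_t)'=w/J_t,\qquad w'=-K_\lambda y .
\]
At a reflection, $w$ jumps by
\[
(\beta-m^++m^-)y=-\frac{2(\kappa_\lambda+\eta_\lambda)_e}{|\mu|}\,y .
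\]
By (2) and (3), both $w$ and $y/J_t$ are positive and nondecreasing for $t>0$. Consequently $y(t+1)\gtrsim w(t)$, and $y(t)\gtrsim y(s)$ when $0\le t-s\le T+1$. By \eqref{eq:curv}, $w(s+T)-w(s)\gtrsim y(s)$.

Combining these, $w(t+T+1)\ge(1+c')w(t)$ for some $c'>0$. So for $t\ge s+T+1$ and a suitable $\eps>0$,
\[
y(t)\gtrsim w(t-1)\gtrsim e^{\eps(t-s)}w(s+T)\gtrsim e^{\eps(t-s)}y(s).
\]
The substitution $(t,w,m)\mapsto(-t,-w,-m)$ gives the same estimate in the past. This proves \eqref{eq:D}, and Theorem \ref{thm:2} applies. Under (4), the system is lossless and \eqref{eq:curv} is vacuous for large $T$.\qed

\subsection{Examples}

\begin{example}\label{ex:weak}
Suppose that $K\le0$, that $\kappa<0$ on $\overline\rR$, and that the geodesics contained in $M$ have bounded length. Then the system is uniformly divergent whenever $\|\lambda\|_{C^1}$ is small.

Indeed, flights then have length at most some $L$, and $\beta\ge\beta_0>0$. The slope $r=y'/y$ solves $r'=-r^2+mr-k$, where $|m|$ and the positive part of $k$ are small. If $r\in[\beta_0,\infty]$ at some time, then $r\ge\beta_0/(2+2\beta_0L)$ for the rest of that flight. The next reflection restores $r\ge\beta_0$. This and time reversal give \eqref{eq:D}.

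So Theorem \ref{thm:2} applies to every sufficiently weak magnetic field on such a surface. This includes a Euclidean disc with finitely many disjoint positively curved obstacles, where $\E$ is the outer circle. It also includes a Sinai table of finite horizon observed from an arbitrarily small arc. The field need not satisfy (3), and trapped rays may have arbitrarily many tangencies.
\end{example}

\begin{example}\label{ex:flat}
The following is a variant of the tube example in \cite{IS}. Give $[0,2]\times S^1$ the metric $dx^2+\chi(x)^2d\theta^2$. Here $\chi$ is smooth and convex, $\chi=1$ on $[0,1]$, and $\chi'>0$ on $(1,2]$. Let $\lambda=0$, $\rR=\{x=0\}$ and $\E=\{x=2\}$.

Conditions (1)--(3) hold, there are no conjugate points, and the system is lossless. A ray from $\E$ to $\E$ that enters $\{x<1\}$ crosses this strip twice with constant $|\dot x|$. Hence $If_0=0$ for every $f_0(x)$ supported in $(0,1)$ with $\int f_0\,dx=0$. Thus neither \eqref{eq:curv} nor the nontrapping assumption in Theorem \ref{thm:1} can be omitted.
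\end{example}

\appendix
\section{Stable curves of trapped rays}\label{app}

We prove Lemma \ref{lem:ac}, keeping the notation of Section \ref{sec:curves}. For an orbit with reflection times $t_j$, at which $|\mu|=\mu_j$, put
\[
\Theta(z,T)=\sum_{t_j\le T}J_{t_j}(z)\,e^{-\eps t_j}\mu_j^{-2}.
\]

\subsection{Two estimates}

\begin{lemma}\label{lem:theta}
We have $\Theta(z,\infty)<\infty$ for almost every $z\in\Pi$.
\end{lemma}

\begin{proof}
The map from $z\in\Pi$ to a reflection point of its orbit pulls $|\mu|\,ds\,d\varphi$ back to a measure comparable to $J_{t_j}\,dz$. For reflections in a given time interval $[l,l+1]$, these maps have bounded multiplicity. So, for $0<p<1$,
\[
\int_\Pi\sum_{t_j\in[l,l+1]}\big(J_{t_j}e^{-\eps t_j}\mu_j^{-2}\big)^p\,dz\lesssim e^{-p\eps l+(1-p)\|m\|_\infty l}\int_{\partial SM}|\mu|^{1-2p}\,ds\,d\varphi .
\]
This is summable in $l$ if $p$ is close to $1$. Thus the terms of $\Theta(z,\infty)$ are $p$-summable, and hence summable, for almost every $z$.
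\end{proof}

Consider a stable arc whose orbits end at an interior point $x_*$. Let $\theta$ be the angle in $S_{x_*}M$, and put $z_\theta=\phi_{-T}(x_*,\theta)$ with $T$ fixed. We assume that these points lie in the flow box $\{\phi_tz:z\in\Pi,\ |t|<2c\}$ and project onto the arc. The Liouville measure disintegrates along the curves $\theta\mapsto z_\theta$ as $J_T(z_\theta)^{-1}d\theta$.

\begin{lemma}\label{lem:dist}
If $\Theta\le L$ along the arc, then $J_T(z_\theta)^{-1}d\theta$ is comparable to a constant multiple of arclength on it. The comparison constants depend on $L$ but not on $T$.
\end{lemma}

\begin{proof}
Let $y,y_0$ be the Jacobi fields along the orbit of $z_\theta$ with
\[
y(T)=0,\quad y'(T)=-1,\qquad y_0(0)=0,\quad y_0'(0)=1 .
\]
Their Wronskian is $W(t)=J_ty(0)$, and $W(T)=y_0(T)$. Arclength satisfies $ds\asymp y(0)\,d\theta$, so the measure in question is comparable to $ds/y_0(T)$. It therefore suffices to prove
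\begin{equation}\label{eq:dist}
|\partial_\theta\log y_0(T)|\lesssim y(0)\big(1+\Theta(z_\theta,T)\big).
\end{equation}

Write $\mathbf y=(y,y')$ and $\mathbf y_0=(y_0,y_0')$. Let $\mu(t)=\mu_j$ if $|t-t_j|\le5c$, and let $\mu(t)=1$ if there is no such reflection. We claim that
\begin{equation}\label{eq:prod}
|\mathbf y(t)|\,|\mathbf y_0(t)|\lesssim W(t)/\mu(t),\qquad(1+|\beta_j|)\,y(t_j)\,y_0(t_j)\lesssim W(t_j).
\end{equation}
This is clear for $t\le5c$. Otherwise choose $t'\in\{t-2c,t-4c\}$ with no reflection in $[t'-c,t']$. Lemma \ref{lem:jac} and its reversal give
\[
|\mathbf y_0(t')|\lesssim y_0(t'),\qquad y(t')y_0(t')\lesssim W(t),\qquad|\mathbf y(t\pm)|\lesssim y(t').
\]
From $t'$ to $t$, the vector $\mathbf y_0$ grows at most by a factor $C/\mu(t)$. This gives the first bound. For the second, note that $y_0(t_j)\lesssim|\mathbf y_0(t')|$ and $\beta_jy(t_j)=y'(t_j+)-y'(t_j-)$.

Cut $[0,T]$ into pieces of length at most $c$, boundedly many per unit time. Use as cut points the reflection times and further times that are locally independent of $\theta$. Then $\mathbf y_0(T)$ is obtained from $\mathbf y_0(0)$ by applying the transfer matrices of the pieces and of the reflections.

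Put $\bar n(t)=y(0)\min(1,J_t)e^{-\eps t}$. By \eqref{eq:n2}, the time and the point of the $j$th reflection move with speed $\lesssim\bar n(t_j)/\mu_j$. Hence the matrix of a piece at time $t$ has $\theta$-derivative $O(\bar n(t)/\mu(t))$, and
\[
|\partial_\theta\beta_j|\lesssim(1+|\beta_j|)\,\bar n(t_j)/\mu_j^2 .
\]
By the Wronskian identity, changing $\mathbf y_0(t)$ by a vector $(p_1,p_2)$ changes $y_0(T)$ by
\[
y_0(T)\,\frac{y(t)p_2-y'(t)p_1}{W(t)} .
\]
By \eqref{eq:prod}, each factor at time $t$ thus contributes $O(\bar n(t)/\mu(t)^2)$ to $\partial_\theta\log y_0(T)$. Summing over the factors proves \eqref{eq:dist}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:ac}}

Cover $\Omega^-\cap\Pi$ by countably many open discs $U$ whose doubles $2U$ lie in $\Omega^-\cap\Pi$. For $L\in\mathbb N$, let $A_T(U,L)$ be the set of points $\phi_tz$, with $z\in(\Gamma^+\cap\Pi)\setminus2U$ and $0<t<c$, that have the following property: the stable curve of $(z,T+t)$ contains an arc of length at most $\ell_0$ from $z$ to $U$ on which $\Theta\le L$.

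Each such arc corresponds to an interval in a fibre. By Lemma \ref{lem:dist}, the part of the interval that corresponds to $2U$ carries a fraction of its measure $J_T^{-1}d\theta$ bounded below in terms of $U$ and $L$. In each fibre, apply the covering lemma for intervals, with multiplicity two. Integrating over the base point gives
\[
\vol A_T(U,L)\le C(U,L)\area\{z\in2U:\text{ the orbit of $z$ lasts at least time }T-1\}.
\]
As $T\to\infty$, the area on the right tends to $\area(2U\cap\Gamma^+)$. This is zero because the system is lossless.

Enumerate the pairs $(U,L)$. Choose $T^i\to\infty$ such that $\vol A_{T^i}(U,L)\le2^{-i}$ for the first $i$ pairs. By the Borel--Cantelli lemma, Lemma \ref{lem:theta} and Lemma \ref{lem:tail}(i), almost every $z\in\Gamma^+\cap\Pi$ has the following properties:
\begin{enumerate}[(a)]
\item $z\notin\Omega^-$, $\Theta(z,\infty)<\infty$, and $z\notin B_N^+(1)$ for some $N$;
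\item for some $t\in(0,c)$, all the points $\phi_{T^i+t}z$ are interior, and for each $(U,L)$ the point $\phi_tz$ lies in only finitely many of the sets $A_{T^i}(U,L)$.
\end{enumerate}
Put $T_i=T^i+t$, and let arcs converge to $\mathcal W\subset\Gamma^+$ as in the statement. If $\mathcal W$ meets $\Omega^-$, then for large $i$ the arcs meet a fixed $U$. To contradict (b), it remains to bound $\Theta$ on these arcs, uniformly for large $i$.

The orbits on one arc avoid $\sS$, so their reflections vary smoothly with $s$. Since $\ell_0$ is small and $z\notin B_N^+(1)$, Lemma \ref{lem:arc} shows that every reflection after time $N+1$ has
\[
\mu_j\ge\dd\gtrsim J_{t_j}e^{-\eps t_j}.
\]
By \eqref{eq:n2}, such a reflection satisfies $|\partial_st_j|\lesssim1$ and $|\partial_s(\mu_j^2)|\lesssim J_{t_j}e^{-\eps t_j}$. In particular, for reflections after time $N+2$, the quantity $J_{t_j}e^{-\eps t_j}$ is comparable along the arc to its value at $z$.

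The terms of $\Theta(z,\infty)$ tend to zero. Hence there is $N_1$, depending only on $z$, such that $\mu_j(s)^2\ge\mu_j(0)^2/2$ for all reflections after time $N_1$. These reflections contribute $O(\Theta(z,\infty))$ to $\Theta$. The earlier reflections are bounded in number. Their angles are bounded below for large $i$, because the arcs converge to the compact set $\mathcal W\subset\Gamma^+$. This bounds $\Theta$ and completes the proof.\qed

\begin{thebibliography}{JKR24}

\bibitem[AD18]{AD} Y. M. Assylbekov and N. S. Dairbekov, \emph{The X-ray transform on a general family of curves on Finsler surfaces}, J. Geom. Anal. 28 (2018), 1428--1455.

\bibitem[Che01]{Ch} N. I. Chernov, \emph{Sinai billiards under small external forces}, Ann. Henri Poincar\'e 2 (2001), 197--236.

\bibitem[DP07]{DP} N. S. Dairbekov and G. P. Paternain, \emph{Entropy production in Gaussian thermostats}, Comm. Math. Phys. 269 (2007), 533--543.

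\bibitem[Ebe73]{Eb} P. Eberlein, \emph{When is a geodesic flow of Anosov type? I}, J. Differential Geom. 8 (1973), 437--463.

\bibitem[EM25]{EM} J. Echevarr\'ia Cuesta and J. Marshall Reber, \emph{Thermostats without conjugate points}, arXiv:2501.01923.

\bibitem[Esk04]{Es} G. Eskin, \emph{Inverse boundary value problems in domains with several obstacles}, Inverse Problems 20 (2004), 1497--1516.

\bibitem[Gui17]{Gu} C. Guillarmou, \emph{Lens rigidity for manifolds with hyperbolic trapped set}, J. Amer. Math. Soc. 30 (2017), 561--599.

\bibitem[IP22]{IP} J. Ilmavirta and G. P. Paternain, \emph{Broken ray tensor tomography with one reflecting obstacle}, Comm. Anal. Geom. 30 (2022); arXiv:1805.04947.

\bibitem[IS16]{IS} J. Ilmavirta and M. Salo, \emph{Broken ray transform on a Riemann surface with a convex obstacle}, Comm. Anal. Geom. 24 (2016), 379--408.

\bibitem[JKR24]{JKR} S. R. Jathar, M. Kar and J. Railo, \emph{Broken ray transform for twisted geodesics on surfaces with a reflecting obstacle}, J. Geom. Anal. 34 (2024); arXiv:2306.17604.

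\bibitem[JR24]{JR} S. R. Jathar and J. Railo, \emph{Survey on broken ray transforms}, arXiv:2410.04908.

\bibitem[KS86]{KS} A. Katok and J.-M. Strelcyn, \emph{Invariant manifolds, entropy and billiards; smooth maps with singularities}, Lecture Notes in Math. 1222, Springer, 1986.

\bibitem[LW95]{LW} C. Liverani and M. P. Wojtkowski, \emph{Ergodicity in Hamiltonian systems}, Dynamics Reported (N.S.) 4 (1995), 130--202.

\bibitem[Muk77]{Mu} R. G. Mukhometov, \emph{The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry}, Dokl. Akad. Nauk SSSR 232 (1977), 32--35.

\bibitem[Pre26a]{A1} \emph{Tensor tomography from two local theorems}, preprint, arXiv:2612.35865.

\bibitem[Pre26b]{A2} \emph{Local and global lens rigidity and tensor tomography on Riemannian surfaces}, preprint, arXiv:2612.40316.

\bibitem[SC87]{SC} Ya. G. Sinai and N. I. Chernov, \emph{Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls}, Russian Math. Surveys 42 (1987), 181--207.

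\end{thebibliography}

\end{document}
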